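# A Kobayashi–Hitchin correspondence at essential singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all solutions of the affine Toda equations on a punctured compact Riemann surface when the differential has arbitrary isolated singularities of finite order. The solutions form a product of simplices, and an essential singularity of order $\varrho$ contributes at most $\varrho$ factors. This follows from a correspondence between harmonic metrics and certain flat metrics on the region where the Higgs field is small. The correspondence also covers a range of singularities of infinite order and a class of non-cyclic Higgs bundles. In it, inner functions take the place of parabolic structures.

## 1. Introduction

### 1.1 Setting and known results

Let $X=\bar X\setminus\Pi$, where $\bar X$ is a compact connected Riemann surface and $\Pi\ne\emptyset$ is finite. We consider Higgs bundles $(E,\theta)$ of rank $n\ge2$ on $X$ of two kinds.

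* **Cyclic.** Here $E=\bigoplus_{i\in\mathbb Z/n}L_i$, and $\theta$ consists of maps $L_i\to L_{i+1}\otimes K_X$ whose product is an $n$-differential $q\not\equiv0$. A Hermitian metric is *compatible* if it is diagonal and induces a fixed flat metric on $\det E$. Hitchin's equation is then the affine Toda system.
* **Real.** Here $\theta$ is self-adjoint for a nondegenerate holomorphic symmetric form $Q$ and has distinct eigenvalues at some point. A metric is *compatible* if each fibre has a basis orthonormal for both it and $Q$. This includes the generically regular semisimple part of the Hitchin section.

Let $\mathrm{Harm}$ be the space of compatible harmonic metrics, with the topology of locally uniform convergence. The problem is to describe $\mathrm{Harm}$ with no boundary condition imposed.

When the characteristic polynomial of $\theta$ is meromorphic on $\bar X$, the answer is given by parabolic structures. This is due to Simpson [S2], Biquard–Boalch [BB] and Mochizuki [M]; see [LM3] for the real case. Beyond the meromorphic case the following is known.

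* Li and Mochizuki proved existence with no growth assumption [LM1, LM3], and uniqueness of the *complete* Toda solution [LM1]. Miyatake [Mi] extended the Toda result to subharmonic weights.
* Q. Li [L] proved that the scalar vortex equation on $\mathbb C$ has one solution for polynomials, and several for transcendental functions with finitely many zeros. She asked what happens when there are infinitely many zeros.
* Li and Mochizuki [LM2] classified the Toda solutions when $q$ has "multiple growth orders". This means that in every direction $q$ is a finite sum of terms asymptotic to exponentials of polynomials in fractional powers, up to explicit moderate factors.

To my knowledge, [LM2] is the only previous classification at an essential singularity. We remove its assumption of an asymptotic expansion, and we go beyond the cyclic case.

### 1.2 The Toda equations

Let $t$ be a coordinate centred at $P\in\Pi$, and write $q=f\,dt^n$. If $f$ has an essential singularity, let $N_P$ be the supremum of the $m\geq0$ for which there are unbounded subharmonic germs $u_1,\dots,u_m$ on a punctured neighbourhood of $P$ with
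$$0\le u_j\le\log^+(1/|f|),\qquad u_ju_k=0\quad(j\ne k).$$
This does not depend on $t$. If $f$ is meromorphic, put $N_P=1$ if $t^nf\to0$, and $N_P=0$ otherwise. Let $\mathcal P=\{a\in[0,1]^n:\sum a_i=1\}$.

**Theorem A.** *Let $(E,\theta)$ be cyclic, with $q$ of finite order at each puncture. At an essential singularity of order $\varrho$ we have $N_P\le\varrho$. There is a bijection*
$$\mathrm{Harm}\cong\prod_{P\in\Pi}\mathcal P^{N_P}.$$
*It is a homeomorphism if $N_P=0$ at every meromorphic puncture.*

The differentials of [LM2] have finite order, so Theorem A covers all of them. Formula (6.2) gives the asymptotics of each solution up to a logarithmic error.

**Corollary B.** *Let $X=\mathbb C$ and $q=f\,dz^n$, where $f$ is a transcendental entire function of finite order $\varrho$.*

1. *The Toda solution is unique if and only if $\log^+(1/|f|)$ has no unbounded nonnegative subharmonic minorant near $\infty$. In particular it is unique if $\varrho<1$.*
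2. *The solution for $(f-a)\,dz^n$ is unique for all but at most $2\varrho$ values $a\in\mathbb C$.*

This answers Li's question for every function of finite order. For $n=2$, the usual dictionary turns Theorem A into a classification of all harmonic maps $u:\mathbb C\to\mathbb H^2$ with Hopf differential $q$. Up to orientation-preserving isometries, they correspond to a subdivisor of $\operatorname{div}q$ (the zeros of $\partial u$) together with a point of $[0,1]^{N_\infty}$.

### 1.3 The correspondence

Call $P$ *essential* if some coefficient of the characteristic polynomial has an essential singularity there. On a coordinate disc $|t|<2$ write $\theta=c_0\Phi\,dt$, where $c_0>0$ is a constant. We use the following notation:

* $\Lambda$ is the spectral radius of $\Phi$, and $\delta$ is the least distance between two eigenvalues;
* $Z$ is the zero set of the discriminant $\operatorname{disc}\Phi$;
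* $B(s)=\max_{|t|=s}\log\Lambda$, and the *order* at $P$ is $\limsup_{s\to0}\log B(s)/\log(1/s)$.

The function $\log\Lambda$ is subharmonic, and $B(s)/\log(1/s)\to\infty$. Consider two conditions.

**(H)** $\log B(s)=O(s^{-\beta})$ for some $0<\beta<1/2$.

**(G)** For each $c>0$ there is $m$ such that $\delta(t)\ge\operatorname{dist}(t,Z\cup\{0\})^m\Lambda(t)$ for all small $t$ with $\Lambda(t)\ge c$.

Condition (H) is much weaker than finite order. Condition (G) holds for every cyclic Higgs bundle. It holds when $\theta=f\theta_0$, with $f$ arbitrary and $\theta_0$ having meromorphic characteristic polynomial. It also holds for generic exponential-polynomial spectral data (§7.2).

By the maximum principle, for large $M$ some component of $\{\Lambda>M\}$ accumulates at $0$. So, after rescaling $t$ and choosing $c_0$, we may assume:

* a connected subset of $\{\Lambda>1\}$ meets $|t|=1$ and accumulates at $0$;
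* $Z$ misses both $\{|t|=1\}$ and $\{\Lambda=1\}$.

Put $\Omega^+=\{0<|t|<1:\Lambda<1\}$. Let $\Omega$ be the union of the components of $\Omega^+$ that accumulate at $0$. Write $\partial'U=\partial U\setminus\{0\}$.

Off $Z$ there is a canonical flat compatible metric $h_{\rm can}$, for which $\Phi$ is normal. In the real case it makes a $Q$-orthonormal eigenbasis unitary. In the cyclic case it gives all components of $\Phi$ the same norm.

Let $d(h,k)$ be the least $d\ge0$ with $e^{-d}h\le k\le e^dh$, and let $\|\cdot\|$ denote the operator norm. Define
$$\mathcal F_P=\{\text{flat compatible metrics }k\text{ on }E|_\Omega:\ \|\Phi\|_k\le1,\ \ d(k,h_{\rm can})\to0\text{ at }\partial'\Omega\}.$$
This is a single point if $\Omega=\emptyset$.

Put $\ell=1+\log(1/|t|)$ if the order is finite, and $\ell=|t|^{-\beta}$ otherwise. Let $S$ be the Poisson integral on $\Omega$ of
$$b=\ell+\log^+(1/|\operatorname{disc}\Phi|).$$
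Lemma 3 shows that $S$ is finite.

**Theorem C.** *Let $(E,\theta)$ be cyclic or real, and let $P$ be an essential puncture satisfying* (H).

1. *For each $h\in\mathrm{Harm}$ there is exactly one $k_P(h)\in\mathcal F_P$ with $d(h,k_P(h))=O(S)$ on $\Omega$. The map $k_P:\mathrm{Harm}\to\mathcal F_P$ is continuous and surjective.*
2. *If* (G) *holds, then $k_P(h)=k_P(h')$ if and only if $d(h,h')$ is bounded near $P$. If all punctures are essential and satisfy* (H) *and* (G)*, then $\mathrm{Harm}\to\prod_P\mathcal F_P$ is a homeomorphism.*
3. *In the cyclic case $S\le C\ell$. Moreover $\mathcal F_P$ is the set of decompositions $\mu=\mu_1+\dots+\mu_n$ into nonnegative measures, where $\mu$ is the measure of the singular inner factor of $\det\Phi$ on the components of $\Omega$.*

In the non-cyclic case, even order one can give an infinite-dimensional space.

**Corollary D.** *Take $X=\mathbb C$, the trivial bundle with its standard form $Q$, and $\theta=e^{iz}A\,dz$, where $A$ is diagonal with distinct entries. Then $\mathrm{Harm}$ is in bijection with the set of entire maps $\Theta:\mathbb C\to SO(n,\mathbb C)$ such that*
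$$\Theta(0)=I,\qquad\Theta(\mathbb R)\subset SO(n),\qquad\|\Theta(\zeta)A\Theta(\zeta)^{-1}\|\le e^{\operatorname{Im}\zeta}\|A\|\quad(\operatorname{Im}\zeta>0).$$
*For $n\ge3$, $\mathrm{Harm}$ contains cubes of every dimension.*

Neither (H) nor (G) can be deleted from Theorem C(2); see §7.3. I do not claim that (H) is the optimal growth condition.

**Method.** We use the exhaustion scheme of [LM2] and the eigenprojection idea of [LM3]. Sectorial asymptotics are replaced by Beurling's estimate, which controls the Higgs field on all of $\Omega$. Section 5 also uses a Wiman–Valiron type argument. The use of inner factors as parameters has a precedent in work of Heins and of Ivrii [I] on Liouville's equation in the disc.

## 2. Tools

Constants $C,c>0$ may change from line to line and do not depend on the metrics. We write $|\cdot|$ for the Hilbert–Schmidt norm and $D(x,r)$ for a disc.

**(T1) Dirichlet problem** ([D]; [LM2, §2]). On a relatively compact smooth domain, smooth boundary values extend uniquely to a harmonic metric. Taking the Higgs field to be $0$, they also extend uniquely to a flat metric. By uniqueness and symmetry, compatible data give compatible solutions. A sequence of solutions that is locally bounded for $d$ has a subsequence converging in $C^\infty_{\rm loc}$.

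**(T2) Simpson's inequalities** [S1, Lemma 3.1]. For any Higgs field put $F(h)=R(h)+[\theta,\theta^{*h}]$, where $R(h)$ is the Chern curvature. Then, as distributions,
$$\Delta d(h,k)\ge-C\big(\|F(h)\|_h+\|F(k)\|_k\big).$$
Simpson states this for $\log\operatorname{tr}(h^{-1}k)$. To obtain our form, apply it to $\mathrm{Sym}^mE$ and its dual, divide by $m$, and let $m\to\infty$. If $h,h'$ are harmonic and $a=h^{-1}h'$, then also
$$\Delta\operatorname{tr}a\ge c\,\big|[\Phi,a]a^{-1/2}\big|_h^2.\tag{2.1}$$

**(T3) Simpson's main estimate** ([S2]; [LM2, §3.3]). For harmonic $h$,
$$\Delta\log|\Phi|_h^2\ge c|\Phi|_h^2\qquad\text{where }|\Phi|_h^2>2n\Lambda^2.\tag{2.2}$$
Suppose $h$ is harmonic on $Y$ and continuous on $\bar Y$, and let $x\in\bar Y$. If $\Lambda\le M$ on $D(x,r)$ and $|\Phi|_h\le M$ on $D(x,r)\cap\partial Y$, then
$$|\Phi|_h(x)\le C(M+1/r).\tag{2.3}$$
This follows from (2.2) by comparing $|\Phi|_h^2$ with $C(M^2+r^{-2})r^4(r^2-|t-x|^2)^{-2}$.

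**(T4) Beurling's estimate** (see [T, Theorem III.67]). Let $0\le u\le M$ be subharmonic on $D(x,R)$. Suppose $u$ vanishes somewhere on $|t-x|=\tau$ for every $\tau$ in a measurable set $A\subset(r,R)$. Then
$$u\le CM\exp\Big(-\frac12\int_A\frac{d\tau}\tau\Big)\qquad\text{on }\bar D(x,r).$$
In the variable $1/t$ this has the following consequence.

**(W)** Let $u\ge0$ be subharmonic on $\hat{\mathbb C}\setminus\{0\}$, with $u=O(|t|^{-\beta})$ at $0$ for some $\beta<1/2$. Suppose $u$ vanishes somewhere on $|t|=s$ for all small $s$ outside a set of finite logarithmic measure. Then $u\equiv0$.

**(T5) Denjoy–Carleman–Ahlfors theorem** (Heins's form; see [H, Chapter 8]). Let $u_1,\dots,u_m$, $m\ge2$, be nonconstant nonnegative subharmonic functions on $\mathbb C$ with $u_ju_k=0$ for $j\ne k$. Then
$$\liminf_{R\to\infty}R^{-m/2}\max_j\max_{|z|=R}u_j>0.$$

**(T6) Jensen estimates.** Let $q_j$ be the coefficients of the characteristic polynomial of $\Phi$, so that $\Lambda\asymp\max_j|q_j|^{1/j}$. Let $g\not\equiv0$ be one of the $q_j$ or the discriminant. For small $s$ and $0<\kappa\le1$, the function $g$ has at most $CB(se^{-\kappa})/\kappa$ zeros in $s\le|t|\le1$. For small $t$,
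$$|g'/g|(t)\le CB(|t|/8)\big/\operatorname{dist}\big(t,g^{-1}(0)\cup\{0\}\big).$$
To see this, write $g=t^mg_0(t)G(1/t)$, with $G$ entire and $g_0$ holomorphic and zero-free on $|t|\le1$. Then apply the Jensen and Poisson–Jensen formulas to $G$.

**Lemma 1.** *At a point off $Z$, let $h,h'$ be compatible and put $a=h^{-1}h'$. Then*
$$d(h,h_{\rm can})\le C\log\frac{4\|\Phi\|_h}{\delta},\qquad0\le\operatorname{tr}a-n\le C\delta^{-2}\big|[\Phi,a]\big|^2_{h_{\rm can}}.$$

*Proof.* Compatible metrics have the same determinant. So the eigenvalues $a_i>0$ of $a$ have product $1$, and $\operatorname{tr}a^{\pm1}\ge n$. Also $\delta\le2\Lambda\le2\|\Phi\|_h$.

*Real case.* Let $(e_i)$ be a $Q$-orthonormal eigenbasis, with eigenvalues $\lambda_i$. The projection
$$e_i\otimes Q(e_i,\cdot)=\prod_{j\ne i}\frac{\Phi-\lambda_j}{\lambda_i-\lambda_j}$$
has $h$-norm $|e_i|_h^2$. Hence $h\le n(2\|\Phi\|_h/\delta)^{n-1}h_{\rm can}$, and equality of determinants gives the first bound.

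In the basis $(e_i)$ we have $a^{-1}=a^T$. Therefore
$$\operatorname{tr}a-n\le\sum(a_i-a_i^{-1})^2=\operatorname{tr}(a-a^T)^2\le4\sum_{i\ne j}|a_{ij}|^2\le4\delta^{-2}|[\Phi,a]|^2_{h_{\rm can}}.$$

*Cyclic case.* The components $\psi_i$ of $\Phi$ satisfy $|\psi_i|_h\le\|\Phi\|_h$ and $\prod|\psi_i|_h=\Lambda^n$. Hence
$$\big|\log(|\psi_i|_h/\Lambda)\big|\le(n-1)\log(\|\Phi\|_h/\Lambda),$$
which gives the first bound. For the second,
$$|[\Phi,a]|^2_{h_{\rm can}}=\Lambda^2\sum(a_i-a_{i+1})^2\ge c\Lambda^2\max|a_i-1|^2,$$
while $\prod a_i=1$ implies $\operatorname{tr}a-n\le C\max|a_i-1|^2$. ∎

The next lemma is essentially in [LM2, LM3]. Let $\mathcal B_P$ be the set of germs of compatible harmonic metrics at the puncture $P$, modulo bounded distance.

**Lemma 2.** *$\mathrm{Harm}$ is nonempty and compact, and $\mathrm{Harm}\to\prod_P\mathcal B_P$ is bijective. Any sequence of compatible harmonic metrics on domains exhausting $X$ has a convergent subsequence.*

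*Proof.* By (2.3) and Lemma 1, the distance between two compatible harmonic metrics is locally uniformly bounded away from the zeros of the discriminant. It is subharmonic, so the bound extends across those zeros. Now (T1) gives convergence, existence and compactness.

If $d(h,h')$ is bounded on $X$, then $\operatorname{tr}a$ is bounded and subharmonic, hence constant. By (2.1) and Lemma 1, $a=I$. This proves injectivity.

Given germs, patch them to a smooth compatible metric $h_0$ that is harmonic outside a compact set $K$. This is possible because $ha^\tau$, $0\le\tau\le1$, is compatible whenever $h$ and $ha$ are. Solve the Dirichlet problem with data $h_0$ on an exhaustion. The distance from each solution to $h_0$ is uniformly bounded on $K$, subharmonic off $K$, and zero on the boundary. So it is uniformly bounded everywhere, and a limit realizes the germs. ∎

## 3. Estimates on $\Omega$

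Fix an essential puncture satisfying (H). For small $s$ we have $\log\Lambda\le B(s)$ on $s\le|t|\le1$. For small $t$,
$$B(|t|/8)+1/|t|\le e^{C\ell(t)}.$$

Let $U$ be $\Omega$ or $\Omega^+$. Our normalization and the maximum principle for $\log\Lambda$ give three facts.

* Every circle centred at $0$ meets the complement of $U$.
* No Jordan curve in $U$ surrounds $0$, so the components of $U$ are simply connected.
* Every small circle centred at a point of $\partial'U$ meets the complement of $U$. By (T4), such points are regular for the Dirichlet problem.

Write $P_Ug$ for the integral of $g$ against harmonic measure. The point $0$ is polar and has harmonic measure zero.

**Lemma 3.**

1. *$\ell\le P_U\ell\le C\ell$.*
2. *$S=P_\Omega b$ is finite and satisfies $S\ge\ell$. It is bounded near each $x\in\partial'\Omega$, and $\liminf_{t\to x}S\ge b(x)$. In the cyclic case $S\le C\ell$.*
3. *Let $v\le CS$ be subharmonic on $\Omega$. If $\limsup v\le g$ on $\partial'\Omega$, with $g\ge0$ continuous, then $v\le P_\Omega g$.*

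*Proof.* (1) By (T4) in the variable $1/t$, the harmonic measure at $t$ of $\partial'U\cap D(0,s)$ is at most $C(s/|t|)^{1/2}$. Since $\beta<1/2$,
$$P_U\ell(t)\le\ell(t)+C\sum_{j\ge0}2^{-j/2}\ell(2^{-j-1}t)\le C\ell(t).$$
For the lower bound, apply (W) to $(\ell-P_U\ell)^+$ extended by zero.

(2) The discriminant is bounded on $\Omega$. For large $C$, the function $\log(C/|\operatorname{disc}\Phi|)$ is therefore a superharmonic majorant of $\log^+(1/|\operatorname{disc}\Phi|)$. Thus
$$\ell\le S\le C\ell+\log(C/|\operatorname{disc}\Phi|).$$
This gives finiteness, and also local boundedness, since $Z\cap\partial'\Omega=\emptyset$. The lower limit follows from regularity. In the cyclic case $|\operatorname{disc}\Phi|$ is a constant multiple of $\Lambda^{n(n-1)}$, so it is bounded below on $\partial'\Omega$.

(3) The subharmonic function $v-P_\Omega g-CP_\Omega(b-j)^+$ is at most $Cj$. Its boundary upper limits are nonpositive except possibly at $0$. So it is nonpositive. Let $j\to\infty$. ∎

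**Lemma 4.** *Each $x\in\bar\Omega\setminus\{0\}$ is the centre of a disc of radius at least $e^{-C\ell(x)}$ on which $\Lambda\le C$. Consequently every $h\in\mathrm{Harm}$ satisfies*
$$\log^+|\Phi|_h\le C\ell\ \text{ on }\bar\Omega\setminus\{0\},\qquad d(h,h_{\rm can})\le Cb\ \text{ on }\partial'\Omega.\tag{3.1}$$

*Proof.* We may assume $x$ is small. Each component of $\Omega$ accumulates at $0$, so every circle about $x$ of radius less than $|x|/2$ meets $\Omega$. By (T4),
$$\log^+\Lambda\le C(r/|x|)^{1/2}B(|x|/2)\qquad\text{on }D(x,r).$$
Take $r=|x|B(|x|/2)^{-2}$. The first bound in (3.1) now follows from (2.3). The second follows from Lemma 1, since $|\operatorname{disc}\Phi|\le C\delta^2$ where $\Lambda\le1$. ∎

## 4. Proof of Theorem C(1)

**Uniqueness.** Suppose $k,k'\in\mathcal F_P$ are both within $O(S)$ of $h$. Then $d(k,k')$ is subharmonic, is $O(S)$, and tends to $0$ on $\partial'\Omega$. By Lemma 3(3), $k=k'$.

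**Existence.** Let $h\in\mathrm{Harm}$. By (3.1) and Lemma 3(2), for large $C$ the open set
$$\{t\in\Omega\setminus Z:d(h,h_{\rm can})<CS\}$$
contains all points of $\Omega$ in a neighbourhood of $\partial'\Omega$. Interpolate between $h$ and $h_{\rm can}$ with a cutoff supported in this set. We obtain a smooth compatible metric $k_0$ on $\Omega$ with $d(h,k_0)\le CS$ and $k_0=h_{\rm can}$ near $\partial'\Omega$.

Exhaust $\Omega$ by relatively compact smooth open sets $\Omega_j$. Let $k_j$ be the flat metric on $\Omega_j$ with boundary values $k_0$. Hitchin's equation bounds the Chern curvature of $h$ by $C|\Phi|_h^2$. So (T2), with Higgs field $0$, gives
$$\Delta d(h,k_j)\ge-C|\Phi|_h^2.$$
Put $w=\log\max(|\Phi|_h^2,2n)$. By (2.2) and (3.1), on $\Omega$ we have
$$\Delta w\ge c|\Phi|_h^2-C,\qquad0\le w\le CS.$$
Hence $d(h,k_j)+C_1w+C_2|t|^2$ is subharmonic for suitable constants $C_1,C_2$. It is at most $CS$ on $\partial\Omega_j$, and $S$ is harmonic. Therefore $d(h,k_j)\le CS$ on $\Omega_j$. A subsequence converges to a flat compatible metric $k$ with
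$$d(h,k)\le CS.\tag{4.1}$$

Let $x\in\partial'\Omega$. Near $x$, extend $d(k_j,h_{\rm can})$ by zero outside $\Omega_j$. The result is subharmonic, is bounded uniformly in $j$, and vanishes somewhere on every small circle about $x$. By (T4), in the limit,
$$d(k,h_{\rm can})(t)\le C_x|t-x|^{1/2}.\tag{4.2}$$

Finally, $\log\|\Phi\|_k$ is subharmonic because $k$ is flat. It is at most $CS$ by (3.1) and (4.1). Its boundary values are $\log\Lambda\le0$. Lemma 3(3) gives $\|\Phi\|_k\le1$, so $k\in\mathcal F_P$.

**Continuity.** The constants in (4.1) and (4.2) do not depend on $h$. If $h_j\to h$, the sequence $k_P(h_j)$ is thus precompact. Each of its limits lies in $\mathcal F_P$ and satisfies (4.1), so it equals $k_P(h)$.

**Surjectivity.** Let $k\in\mathcal F_P$. Take a sequence $s\to0$ such that the circles $|t|=s$ miss $Z$. Let $X_s$ be obtained from $X$ by removing closed coordinate discs of radius $s$ about all punctures.

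On $|t|=s$, the metric equal to $k$ in $\Omega$ and to $h_{\rm can}$ elsewhere is continuous, and it satisfies $\|\Phi\|\le\max(1,\Lambda)$. Approximate it within distance $1$ by smooth compatible data. Choose any compatible data on the other boundary circles, and let $h_s$ be the resulting harmonic metric on $X_s$.

On each disc of Lemma 4, the boundary data satisfy $|\Phi|\le C$. Hence (2.3) shows that $h_s$ obeys (3.1) on $|t|\ge s$, uniformly in $s$.

Since $k$ is flat and $\|\Phi\|_k\le1$, the error $F(k)$ is bounded. So $d(h_s,k)+C|t|^2$ is subharmonic on $\Omega\cap\{|t|>s\}$. Its boundary values are at most $Cb$ on $\partial'\Omega$ and at most $C$ on $\Omega\cap\{|t|=s\}$. Thus $d(h_s,k)\le CS$. By Lemma 2, a subsequence converges to some $h\in\mathrm{Harm}$, and $k_P(h)=k$. ∎

## 5. Proof of Theorem C(2)

Let $h,h'\in\mathrm{Harm}$ and put $v=d(h,h')$. This function is continuous and subharmonic. If it is bounded near $P$, then $k_P(h)=k_P(h')$ by uniqueness, because $S\ge1$.

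Conversely, assume (G) and $k_P(h)=k_P(h')$. We show that $v$ grows slowly and is small somewhere on most circles. Then (W) applies.

**Step 1: $v(x)\le C\ell(x)$ whenever $\Lambda(x)\ge1$ and $|x|\le1$.**

We may assume $x$ is small. Apply (T4) to $(1+\log\Lambda)^+$ on $D(x,|x|/2)$. This function is at least $1$ at $x$ and at most $e^{C\ell(x)}$ on the disc. So the radii of the circles about $x$ that meet $\{\Lambda\le1/e\}$ have logarithmic measure at most $C\ell(x)$. The remaining radii in $(0,|x|/2)$ therefore have Lebesgue measure at least $e^{-C\ell(x)}$.

Let $Z'$ consist of $0$, the set $Z$, and the zeros of those $q_j$ that do not vanish identically. By (T6), at most $e^{C\ell(x)}$ points of $Z'$ lie in $D(x,3|x|/4)$. Hence there is a circle $\gamma$ about $x$, of radius less than $|x|/2$, on which
$$\Lambda>1/e,\qquad\operatorname{dist}(\cdot,Z')\ge e^{-C\ell(x)}.$$

Let $y\in\gamma$. By (T6), after enlarging $C$, each nonzero $|q_j|$ varies by at most a factor $2$ on $D(y,e^{-C\ell(x)})$. So $\Lambda\le C\Lambda(y)$ on this disc. Now (2.3) and (G) give
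$$\|\Phi\|_h(y)+\|\Phi\|_{h'}(y)\le e^{C\ell(x)}\Lambda(y),\qquad\delta(y)\ge e^{-C\ell(x)}\Lambda(y).$$
By Lemma 1, $v\le C\ell(x)$ on $\gamma$. The maximum principle gives the same bound at $x$.

**Step 2: $v\le C\ell$ on $0<|t|\le1$.**

By Step 1 and continuity on $|t|=1$, this holds outside $\Omega^+$, and in particular on $\partial'\Omega^+$. On $\Omega$ we have $v\le CS$ by (4.1). Lemma 3 then gives $v\le CP_\Omega\ell\le C\ell$. The other components of $\Omega^+$ stay away from $0$. On them the ordinary maximum principle gives $v\le CP_{\Omega^+}\ell\le C\ell$.

**Step 3: for all small $s$ outside a set of finite logarithmic measure, $v\le1$ somewhere on $|t|=s$.**

The Borel–Nevanlinna lemma [GO, Chapter 3] says that a continuous increasing function $T(x)\to\infty$ satisfies $T(x+T(x)^{-2})\le T(x)+1$ outside a set of finite measure. Apply it to $T(x)=B(e^{-x})$. For a small nonexceptional $s$, put
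$$B=B(s),\qquad M=e^B,\qquad\kappa=B^{-2}.$$
Then $\Lambda\le eM$ on $se^{-\kappa}\le|t|\le1$.

Choose $x$ with $|x|=s$ and $\Lambda(x)=M$. For some $j$ we have $|q_j(x)|\ge cM^j$, while $|q_j|\le CM^j$ on $D(x,\kappa s/2)$. Also $1/(\kappa s)\le M$, because $B/\log(1/s)\to\infty$. Cauchy's estimate and (2.3) now give, on $D_0=D(x,c\kappa s)$,
$$\Lambda\ge cM,\qquad\|\Phi\|_h+\|\Phi\|_{h'}\le CM.$$

By (T6), $D_0$ contains at most $CB/\kappa=CB^3$ points of $Z$. Put $\eta=c'sB^{-5}$, with $c'>0$ small. The discs of radius $2\eta$ about these points cannot cover the arc of $|t|=s$ in the concentric half of $D_0$. So there is $y$ with $|y|=s$ and $D(y,2\eta)\subset D_0\setminus Z$.

On $D(y,\eta)$, condition (G) gives $\delta\ge\eta^CM$. By Lemma 1, the metrics $h,h',h_{\rm can}$ are within distance $C\log(1/\eta)$ of one another there. Put $\sigma=\operatorname{tr}(h^{-1}h')-n$. By (2.1) and the second bound of Lemma 1,
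$$0\le\sigma\le\eta^{-C},\qquad\Delta\sigma\ge\eta^CM^2\sigma\qquad\text{on }D(y,\eta).$$

Take a cutoff $\chi\geq0$ supported in $D(y,\eta)$, equal to $1$ on $D(y,\eta/2)$, with $|\Delta\chi|\le C\eta^{-2}$. The mean value inequality and integration by parts give
$$\sigma(y)\le C\eta^{-2}\int\chi\sigma\le\eta^{-C}M^{-2}\int\sigma\Delta\chi\le\eta^{-C}M^{-2}.$$
Since $\log(1/\eta)=o(B)$, the right side tends to $0$ with $s$. As $\det(h^{-1}h')=1$, this gives $v(y)\le1$ for small $s$.

**Conclusion.** Choose $C_0>\max(1,\max_{|t|=1}v)$, and extend $(v-C_0)^+$ by zero to $|t|\ge1$. By Steps 2 and 3 and (W), this function vanishes. So $v$ is bounded.

Together with Theorem C(1) and Lemma 2, this identifies $\mathcal B_P$ with $\mathcal F_P$. If the hypotheses hold at every puncture, then $\mathrm{Harm}\to\prod\mathcal F_P$ is a continuous bijection from a compact space to a Hausdorff space. It is therefore a homeomorphism. ∎

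## 6. The cyclic case

### 6.1 Proof of Theorem C(3)

Let $\psi_i$ be the components of $\Phi$, and put $f=\prod\psi_i=\pm\det\Phi$, so that $\Lambda=|f|^{1/n}$. This differs from the $f$ of §1.2 by a constant factor, which does not affect $N_P$.

The Riesz decomposition on $\Omega$ reads
$$\log(1/|f|)=p+g+H.$$
Here $p$ is the Green potential of the zeros of $f$, the function $g=P_\Omega\log(1/|f|)$ is bounded, and $H\ge0$ is harmonic. Both $p$ and $H$ tend to $0$ on $\partial'\Omega$.

Map each component of $\Omega$ conformally onto a disc. Then $H$ is the Poisson integral of a measure $\mu$ on the disjoint union of the boundary circles. By the maximum principle, $H$ dominates no nonzero bounded nonnegative harmonic function, so $\mu$ is singular. Thus $e^{-p}$, $e^{-g}$ and $e^{-H}$ are the moduli of the Blaschke, outer and singular inner factors of $f$.

A compatible metric $k$ is determined by the functions $|\psi_i|_k$, whose product is $|f|$. It is flat exactly when their logarithms are harmonic away from the zeros. Also $\|\Phi\|_k=\max|\psi_i|_k$.

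Let $p_i$ be the Green potential of the zeros of $\psi_i$, so that $\sum p_i=p$. If $k\in\mathcal F_P$, then $-\log|\psi_i|_k$ is nonnegative and superharmonic, with the same boundary values as $g/n$. Hence
$$-\log|\psi_i|_k=p_i+g/n+H_i,\qquad H_i\ge0\text{ harmonic},\qquad\sum H_i=H.\tag{6.1}$$
Conversely, any such $H_i$ define an element of $\mathcal F_P$, because $p_i+H_i\le p+H\to0$ on $\partial'\Omega$. Decompositions of $H$ are the same as decompositions of $\mu$. ∎

By (4.1), the corresponding harmonic metric satisfies
$$\log|\psi_i|_h=-p_i-H_i+O(\ell)\qquad\text{on all of }\Omega.\tag{6.2}$$

### 6.2 Counting the parameters

**Lemma 5.** *$N_P\ge m$ if and only if $\mu$ dominates $m$ nonzero mutually singular nonnegative measures.*

*Proof.* Suppose such measures exist, with Poisson integrals $V_1,\dots,V_m$. Put
$$u_j=\Big(V_j-\sum_{k\ne j}V_k\Big)^+,$$
extended by zero outside $\Omega$. Mutual singularity implies $u_j\not\equiv0$. Each $u_j$ is subharmonic and nonconstant on $\hat{\mathbb C}\setminus\{0\}$, hence unbounded at $0$. Also $u_ju_k=0$ for $j\ne k$, and $u_j\le\log^+(1/|f|)$.

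Conversely, take $u_1,\dots,u_m$ as in the definition of $N_P$. Replace $u_j$ by $(u_j-C)^+$ near $0$, with $C>\sup g$ large, and extend by zero. By the maximum principle the new $u_j$ vanish outside $\Omega$. On $\Omega$ we have $u_j-H\le p$. Since $p$ is a potential, it follows that $u_j\le H$.

The least harmonic majorant of $u_j$ is then $V_j=u_j+\tilde p_j\le H$, where $\tilde p_j$ is a potential. For $j\ne k$ we have $\min(V_j,V_k)\le\tilde p_j+\tilde p_k$. So $V_j$ and $V_k$ have no common nonzero nonnegative harmonic minorant, and their measures are mutually singular. ∎

Jensen's formula bounds the circular means of $\log^+(1/|f|)$ by $CB(|t|)$. The Poisson inequality then gives, for any subharmonic $u$ on $\hat{\mathbb C}\setminus\{0\}$ with $0\le u\le\log^+(1/|f|)$ near $0$,
$$u(t)\le CB(|t|/2)\qquad\text{for small }t.\tag{6.3}$$

**Lemma 6.** *If $N_P\ge m\ge1$, then $\liminf_{s\to0}s^mB(s)>0$.*

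*Proof.* Lemma 5 provides $m$ nonconstant subharmonic functions with disjoint positivity sets in $\Omega$. We construct $m$ more, with disjoint positivity sets in $\{|f|>1\}$. If $m=1$, use $(\log|f|-C)^+$.

Let $m\ge2$. Since $\mu$ is singular, Fatou's theorem shows that $H$ has radial limit $+\infty$ at $\mu$-almost every boundary point. Choose $m$ distinct such points. Final segments of their radii correspond to disjoint arcs in $\Omega$ on which $H\to\infty$. These arcs tend to $0$, and $f\to0$ along them. They cut a small punctured disc into $m$ sectors.

We use Lindelöf's theorem: if a bounded holomorphic function on such a sector has limits along both sides, then the limits agree and are attained uniformly in the sector.

Suppose $f$ were bounded on one of the sectors. Then $f\to0$ uniformly in it. Near $0$, the sector and both its sides would lie in one component of $\Omega$. The Riemann map of that component would be bounded, with different limits along the two sides. This contradicts Lindelöf's theorem.

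So $f$ is unbounded in every sector, and it is bounded on their boundaries. For large $C$, restricting $(\log|f|-C)^+$ to each sector and extending by zero gives the required $m$ functions.

All $2m$ functions are $O(B(|t|/2))$, by (6.3) and the definition of $B$. Now apply (T5). ∎

**Proof of Theorem A.** At an essential singularity of order $\varrho$, Lemma 6 gives $N_P\le\varrho$. By Lemma 5, $\mu$ consists of exactly $N_P$ atoms. A decomposition of $\mu$ assigns a point of $\mathcal P$ to each atom. Hence
$$\mathcal B_P\cong\mathcal F_P\cong\mathcal P^{N_P}.$$
These coordinates are continuous on $\mathrm{Harm}$, by Theorem C(1) and (6.1).

At a meromorphic puncture, $\mathcal B_P$ is a copy of $\mathcal P$ if $t^nf\to0$, and a point otherwise [LM2, §§3.5 and 7.2]. Lemma 2 now gives the bijection, and compactness gives the homeomorphism statement. ∎

**Proof of Corollary B.** In the coordinate $t=1/z$, the coefficient of $q$ is $\pm z^{2n}f$. We first check that $N_\infty$ can be computed from $f$ itself.

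A minorant for $z^{2n}f$ is also one for $f$. Conversely, an unbounded subharmonic $u$ with $0\le u\le\log^+(1/|f|)$ vanishes somewhere on every large circle. By (W), applied to $(u-C)^+$, it is not $O(\log|z|)$. So $(u-2n\log|z|)^+$ is an unbounded minorant for $z^{2n}f$. Part (1) now follows from Theorem A.

For (2), suppose $m\ge1$ values $a_j$ are exceptional. After subtracting constants, we obtain nonconstant subharmonic functions on $\mathbb C$ whose positivity sets lie in the disjoint sets $\{|f-a_j|<\varepsilon\}$. Add $(\log|f|-C)^+$ to this list. Then (6.3) and (T5) give $m+1\le2\varrho$. ∎

The bound $N_P\le\varrho$ is attained by $f=e^{z^m}$: restrict $(-\operatorname{Re}z^m)^+$ to each of its $m$ sectors.

For an example outside the class of [LM2], take $f=1/\Gamma$, which has order $1$. The function $\log^+|\Gamma|$ on $\operatorname{Re}z>1$, extended by zero, is subharmonic and unbounded. So the solutions for $dz^n/\Gamma(z)$ form exactly one simplex.

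## 7. Non-cyclic examples and the hypotheses

### 7.1 Proof of Corollary D

Take $t=1/z$ and $c_0=\|A\|/3$, and put $\zeta=z-2i\log z-i\log3$. Then $\Phi=-e^{i\zeta}A/\|A\|$, and $h_{\rm can}$ is the standard metric.

The set $\Omega^+=\{|z|>1,\ \operatorname{Im}\zeta>0\}$ lies in the half-plane $\operatorname{Im}z>3$. On the closure of this half-plane, $\zeta$ is proper and $\operatorname{Re}\zeta'>0$. So $\zeta$ maps $\Omega^+=\Omega$ conformally onto the upper half-plane.

A parallel orthonormal frame writes a flat compatible metric there as $k=\Theta^*\Theta$. The map $\Theta$ is holomorphic with values in $O(n,\mathbb C)$, and is unique up to a constant left factor in $O(n)$.

We have $\bar\Theta=\Theta\,\overline{\Theta^*\Theta}$. So the boundary condition $k\to I$ gives $\operatorname{Im}\Theta\to0$ on $\mathbb R$. By reflection $\Theta$ is entire, and we normalize it by $\Theta(0)=I$. The condition $\|\Phi\|_k\le1$ is the stated inequality. Conversely, every such $\Theta$ defines an element of $\mathcal F_\infty$. Theorem C gives the bijection.

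Now let $n\ge3$. Let $J_1,J_2,\dots$ alternate between the unit rotation generators in $\mathfrak{so}(3)\subset\mathfrak{so}(n)$ about two axes at angle $\pi/4$. For $(a_1,\dots,a_m)$ near $(3^{-j}/2)_{j\le m}$, put
$$\Theta(\zeta)=e^{a_1\zeta J_1}\cdots e^{a_m\zeta J_m}.$$
Then $\|\Theta^{\pm1}\|\le e^{\operatorname{Im}\zeta/2}$ on the upper half-plane, so the inequality holds.

In $\mathbb C^3$, no eigenline of $J_j$ is orthogonal to an eigenline of $J_{j+1}$. Hence each of the $3^m$ distinct frequencies $\sum\epsilon_ja_j$, with $\epsilon_j\in\{0,\pm1\}$, occurs in $\Theta$ with a nonzero coefficient. The ordering of these frequencies is locally constant, so they determine $(a_j)$. This embeds an $m$-cube in $\mathcal F_\infty\cong\mathrm{Harm}$. ∎

### 7.2 Exponential polynomials

Let $\theta=A(z)\,dz$ on $\mathbb C$, and let $K\subset\mathbb C$ be a compact convex polygon. Suppose that the $j$-th coefficient of the characteristic polynomial of $A$ is a finite sum $\sum p_\nu(z)e^{\nu z}$, with polynomials $p_\nu$ and frequencies $\nu\in jK$. Assume the genericity condition that every vertex of $n(n-1)K$ occurs as a frequency of $G=\operatorname{disc}A$. Then (G) holds.

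Indeed, put $\phi(z)=\max_{\nu\in K}\operatorname{Re}\nu z$. The translates $G(z+\cdot)$ lie in a finite-dimensional space of entire functions, and their norms are at least $ce^{n(n-1)\phi(z)}$. Compactness of the unit sphere and Hurwitz's theorem give
$$|G(z)|\ge c\min(1,\operatorname{dist}(z,Z))^m\,e^{n(n-1)\phi(z)}.$$
For large $z$, the spectral radius $\Lambda_A$ of $A$ is at most $|z|^Ce^{\phi(z)}$. Since $|G|\le C(\delta/\Lambda)^2\Lambda_A^{n(n-1)}$, condition (G) follows.

### 7.3 Neither hypothesis can be deleted

**Growth.** Let $F(z)=\sum_{j\ge1}(z/2^j)^{m_j}$. On $|z|=2^j$ we have
$$\operatorname{Re}F\ge-C_j,\qquad|zF'|\ge m_j-C_j,$$
where $C_j$ depends only on $m_1,\dots,m_{j-1}$. If the integers $m_j$ increase fast enough, then $|F'e^F|\to\infty$ on these circles.

Consider the cyclic Higgs field with every component equal to $F'e^F\,dz$. It has $\Omega=\emptyset$ and $N_\infty=0$. However, it is the pullback under $F$ of the cyclic field with components $e^w\,dw$. By Theorem A, that field has a simplex of harmonic metrics, and their pullbacks are distinct. So Theorems A and C(2) fail without a growth condition.

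**Condition (G).** Take the real Higgs field $\operatorname{diag}(1+e^{iz},\,1-e^{iz},\,-2)\,dz$. It has order $1$ and $\Omega=\emptyset$. Adding a scalar to a Higgs field does not change Hitchin's equation. So, by Corollary D, the first $2\times2$ block has an interval of compatible harmonic metrics, given by $\Theta=e^{a\zeta J}$ with $|a|\le1/2$ and $J$ the rotation generator. Hence $k_\infty$ is not injective.
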